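\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title[Conservative solutions for the 2CH system]{A short construction of global conservative solutions for the two-component Camassa--Holm system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Grunert, Holden, and Raynaud that the two-component Camassa--Holm system on the line, with nonvanishing asymptotics, has a continuous semigroup of global conservative solutions. The main point is that convergence in their metric amounts to weak convergence together with convergence of the energy and of the values at infinity. In addition, an integration by parts removes the partition function from the Lagrangian equations, and one linear $2\times2$ system yields all pointwise properties of the flow. The preservation of regularity and the vanishing density limit follow.
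\end{abstract}
\maketitle

\section{Introduction}

The two-component Camassa--Holm (2CH) system of Olver and Rosenau \cite{OR} reads
\begin{equation}\label{eq:2ch}
\begin{aligned}
u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}+\eta\rho\rho_x&=0,\\
\rho_t+(u\rho)_x&=0,
\end{aligned}
\end{equation}
with $\kappa\in\R$ and $\eta>0$. Its nonlocal form is
\begin{subequations}\label{eq:sys}
\begin{gather}
u_t+uu_x+P_x=0,\qquad \rho_t+(u\rho)_x=0,\label{eq:sysa}\\
P-P_{xx}=u^2+\kappa u+\tfrac12u_x^2+\tfrac12\eta\rho^2.\label{eq:sysb}
\end{gather}
\end{subequations}
It models shallow water waves \cite{CI}, and for $\rho=0$ it is the Camassa--Holm (CH) equation. Energy can concentrate on null sets in finite time, so a state is described by $u$, $\rho$, and an energy measure $\mu$.

Our aim is a simpler proof of the main theorem of Grunert, Holden, and Raynaud \cite[Theorem 5.2]{GHR}. It states that the triples $(u,\rho,\mu)$, where $u$ may have distinct limits at $\pm\infty$ and $\rho$ is a square integrable perturbation of a constant, evolve by a continuous semigroup of global conservative solutions. We prove it for the same semigroup and the same topology (Theorem~\ref{th:main}). We also recover the other two principal results of \cite{GHR}: regularity is preserved where the density does not vanish (Theorem~\ref{th:reg}), and conservative solutions of the CH equation are limits of smooth solutions of the 2CH system (Theorem~\ref{th:limit}).

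Conservative solutions of the CH equation were constructed by Bressan and Constantin \cite{BC} and by Holden and Raynaud \cite{HR}. Nonvanishing asymptotics were added in \cite{GHRa}, and the proof in \cite{GHR} refers to \cite{HR,GHRa} for most of its steps. For the 2CH system there are also an earlier existence result \cite{WHC}, a Lipschitz metric for decaying data \cite{GHRb}, and an approach by inverse spectral theory \cite{EK}. Two papers are particularly close to this one. Lee \cite{Lee}, following work of Lenells \cite{Len1} on the Hunter--Saxton equation, simplified the existence proof for the periodic CH equation by using the square root of the Jacobian of the flow. That paper does not treat a density, singular initial energy, or the semigroup. Grasmair, Grunert, and Holden \cite{GGH} expressed Lagrangian convergence in Eulerian terms for $u\in H^1(\R)$, by a long argument that builds on \cite{GHR}.

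We now describe the proof. The semigroup of \cite{GHR} is by definition $T_t=M\circ S_t\circ L$, where $L$ passes to Lagrangian variables $(y,U,h,\bar r)$, $S_t$ is the flow of an ordinary differential equation, and $M$ leads back. We keep these objects, as well as the energy functional of \cite{GHRa}. Three observations replace most of the work.

The first concerns continuity. On the range of $L$ one has
\begin{equation*}
\norm{h}_{L^2}^2+\norm{U_\xi}_{L^2}^2+\norm{\bar r}_{L^2}^2=\mu(\R).
\end{equation*}
Hence weak convergence of the three functions is strong as soon as the energies converge. This gives a criterion for convergence that does not mention labels (Theorem~\ref{th:conv}). It replaces the quotient by the relabeling group, the classes of uniformly bi-Lipschitz labels, the continuity proof for the normalization of labels, and both lemmas comparing topologies \cite[Lemmas 4.3, 4.4, 4.6, 6.4, 6.5]{GHR}. Convergence of norms is already used for $U_\xi$ in \cite[Proposition 5.1]{HR}, after the energy density has been handled by other means. The gain comes from applying it to all three functions at once.

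The second concerns the nonlocal terms. An integration by parts expresses $P\pm P_x-u^2$, up to a constant, as a one-sided exponential integral whose Lagrangian integrand lies in $L^2$, whatever the limits of $u$ are. The same integration by parts is familiar from the study of wave breaking, see, e.g., \cite{Con}. The vector field then contains no partition function, and the estimates of \cite[Lemma 3.1]{GHRa} reduce to Young's inequality (Lemma~\ref{lem:field}).

The third is that $y_\xi$, $U_\xi$, $\bar r$, $h$ form a Hermitian $2\times2$ matrix $N$ with $N(t)=\Phi(t)N(0)\Phi(t)^*$, where $\Phi$ solves a linear equation. Boundedness, positivity, the algebraic constraint, absolute continuity of $\mu$ at almost every time, and higher regularity are all read off from this formula. For $\rho=0$ the linear equation is the one in \cite{Lee}, from which we also take the remark that its solutions have simple zeros. A complex square root was used for the Hunter--Saxton system in \cite{Len2}.

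No result of the papers above is used in the proofs. We need only basic real analysis and the Picard--Lindel\"of theorem in Banach spaces. Statements of \cite{GHR} are numbered as in its arXiv version.

\section{Eulerian variables}

The substitution $(u,\rho)\mapsto(u+\kappa/2,\sqrt\eta\,\rho)(t,x-\kappa t/2)$ turns \eqref{eq:2ch} into the same system with $\kappa=0$ and $\eta=1$. We assume these values from now on. Since both limits of $u$ will be arbitrary, nothing is lost.

Function spaces are over $\R$ unless another domain is shown. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $c=(c_-,c_+)\in\R^2$ put $g(x)=g_c(x)=c_-\chi(-x)+c_+\chi(x)$. We use the Banach spaces
\begin{align*}
H_\infty&=\{u=\bar u+g_c\mid \bar u\in H^1,\ c\in\R^2\},&\norm{u}&=\norm{\bar u}_{H^1}+\abs{c_-}+\abs{c_+},\\
L^2_{\rm const}&=\{\rho=\bar\rho+k\mid\bar\rho\in L^2,\ k\in\R\},&\norm{\rho}&=\norm{\bar\rho}_{L^2}+\abs{k}.
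\end{align*}

\begin{definition}
Let $\D$ be the set of triples $Z=(u,\rho,\mu)$, where $u\in H_\infty$, $\rho\in L^2_{\rm const}$, and $\mu$ is a finite nonnegative Borel measure with absolutely continuous part $(u_x^2+\bar\rho^2)\,dx$. The energy and the pressure of $Z$ are
\begin{gather}
\En(Z)=\norm{\bar u}_{L^2}^2+\mu(\R),\notag\\
P=\tfrac12e^{-\abs{\,\cdot\,}}*\big((u^2+\tfrac12k^2+k\bar\rho)\,dx+\tfrac12\mu\big).\label{eq:P}
\end{gather}
\end{definition}

Note that $\norm{\bar u}_{H^1}^2+\norm{\bar\rho}_{L^2}^2\le\En(Z)$. The function $P$ is bounded and Lipschitz. If $\mu$ is absolutely continuous, $P$ is the unique bounded solution of \eqref{eq:sysb}.

\section{The global flow in Lagrangian variables}

\subsection{The Lagrangian system}\label{sec:derive}
Let $V=\{f\in L^\infty\mid f_\xi\in L^2\}$, with norm $\norm{f}_{L^\infty}+\norm{f_\xi}_{L^2}$, and let
\begin{equation*}
E=V\times H_\infty\times L^2\times L^2\times\R\ \subset\ \hat E=V\times V\times L^2\times L^2\times\R.
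\end{equation*}
Elements are written $X=(\zeta,U,h,\bar r,k)$, and always $y=\id+\zeta$.

Consider a smooth solution with $k$ independent of time, and a family of characteristics, $y_t=u(t,y)$. Its Lagrangian variables are
\begin{equation}\label{eq:vars}
U=u(y),\qquad h=(u_x^2+\bar\rho^2)(y)\,y_\xi,\qquad\bar r=\bar\rho(y)\,y_\xi.
\end{equation}
From \eqref{eq:sys} one finds $\bar\rho_t+(u\bar\rho)_x=-ku_x$ and
\begin{equation*}
(u_x^2+\bar\rho^2)_t+\big(u(u_x^2+\bar\rho^2)\big)_x=(2u^2+k^2-2P)u_x.
\end{equation*}
With $W=(P-u^2-\frac12k^2)(y)$ and $Q=P_x(y)$ we therefore have
\begin{equation}\label{eq:ode}
\zeta_t=U,\qquad U_t=-Q,\qquad h_t=-2WU_\xi,\qquad\bar r_t=-kU_\xi,\qquad k_t=0.
\end{equation}

To close this system, we \emph{define} $W$ and $Q$ for every $X\in\hat E$ by $W\pm Q=A_\pm$, where
\begin{equation}\label{eq:A}
A_\pm(\xi)=\int_{\pm(\sigma-\xi)>0}e^{\pm(y(\xi)-y(\sigma))}f_\pm(\sigma)\,d\sigma,\qquad f_\pm=\tfrac12h+k\bar r\pm2UU_\xi.
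\end{equation}
If $y$ is nondecreasing, we integrate the term $2UU_\xi=(U^2+\frac12k^2)_\xi$ by parts and get
\begin{equation}\label{eq:parts}
A_\pm+U^2+\tfrac12k^2=\int_{\pm(\sigma-\xi)>0}e^{-\abs{y(\xi)-y(\sigma)}}\big((U^2+\tfrac12k^2)y_\xi+k\bar r+\tfrac12h\big)(\sigma)\,d\sigma.
\end{equation}
For the variables \eqref{eq:vars} the right-hand side is $(P\pm P_x)(y)$, so the two meanings of $W$ and $Q$ agree. We write $\Pi=W+U^2+\frac12k^2$ for the Lagrangian pressure.

\subsection{Existence and uniqueness for the Lagrangian system}

\begin{lemma}\label{lem:field}
The maps $X\mapsto A_\pm$ from $\hat E$ to $H^1$ are smooth, and Lipschitz on bounded sets. The same holds for the right-hand side of \eqref{eq:ode} as a map from $\hat E$ to $E$. Moreover,
\begin{equation}\label{eq:der}
Q_\xi=Wy_\xi-\tfrac12h-k\bar r,\qquad\Pi_\xi=Qy_\xi.
\end{equation}
\end{lemma}

\begin{proof}
By Young's inequality, $K_\pm f(\xi)=\int_0^\infty e^{-s}f(\xi\pm s)\,ds$ defines bounded operators from $L^2$ to $L^2\cap L^\infty$. By \eqref{eq:A},
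\begin{equation}\label{eq:K}
A_\pm=e^{\pm\zeta}K_\pm(e^{\mp\zeta}f_\pm),\qquad\partial_\xi A_\pm=\pm(A_\pm+\zeta_\xi A_\pm-f_\pm).
\end{equation}
These expressions, and those in \eqref{eq:ode}, are composed of bounded multilinear maps and the exponential of the Banach algebra $L^\infty$. The second formula gives \eqref{eq:der}.
\end{proof}

By the Picard--Lindel\"of theorem, each initial value in $E$ has a unique maximal solution of \eqref{eq:ode}. It is smooth in $t$, depends continuously on $(t,X(0))$, and is global if it is bounded on each bounded part of its interval of existence. Since $U_t\in H^1$, the limits $c_\pm$ of $U$ do not depend on time.

\begin{definition}
Let $\F$ be the set of $X\in E$ such that, for some $C\ge1$,
\begin{equation}\label{eq:F}
y_\xi h=U_\xi^2+\bar r^2\quad\text{and}\quad C^{-1}\le y_\xi+h\le C\quad\text{almost everywhere.}
\end{equation}
\end{definition}

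For $X\in\F$ both $y_\xi$ and $h$ are nonnegative, so $y$ is a nondecreasing Lipschitz map onto $\R$. Also $h=U_\xi^2+\bar r^2-\zeta_\xi h\in L^1$.

\begin{lemma}\label{lem:inv}
Let $X(t)$ be a solution of \eqref{eq:ode} with $X(0)\in\F$. Then $X(t)\in\F$ as long as it exists. For almost every $t$ we have $y_\xi(t,\cdot)>0$ almost everywhere.
\end{lemma}

\begin{proof}
Set
\begin{equation*}
N=\begin{pmatrix}y_\xi&U_\xi-i\bar r\\U_\xi+i\bar r&h\end{pmatrix},\qquad B=\begin{pmatrix}0&\frac12\\-W&-ik\end{pmatrix}.
\end{equation*}
The conditions \eqref{eq:F} concern the determinant and the trace of $N$. They say that $N(\xi)=vv^*$ with $v=v(\xi)\in\mathbb C^2$ and $C^{-1}\le\abs{v}^2\le C$. By \eqref{eq:ode} and \eqref{eq:der},
\begin{equation*}
y_{\xi t}=U_\xi,\qquad(U_\xi+i\bar r)_t=\tfrac12h-Wy_\xi-ik(U_\xi+i\bar r),\qquad h_t=-2WU_\xi,
\end{equation*}
that is, $N_t=BN+NB^*$. Solve $\Phi_t=B\Phi$, $\Phi(0)=I$, in the Banach algebra of bounded continuous matrix functions of $\xi$. Then $\Phi(t)$ is invertible in this algebra, and $\Phi^{-1}N(\Phi^*)^{-1}$ has zero time derivative in $L^2_{\rm loc}$. Hence
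\begin{equation}\label{eq:N}
N(t)=\Phi(t)N(0)\Phi(t)^*.
\end{equation}
Thus $v$ is replaced by $\Phi v$, and $X(t)\in\F$.

Fix $\xi$ and write $\Phi v=(a,b)^T$. Then $y_\xi=\abs{a}^2$, $a_t=b/2$, and $(a,b)\ne0$. So the zeros of $t\mapsto a$ are simple, hence isolated. The last claim follows from Fubini's theorem, applied to the upper left entry of the right-hand side of \eqref{eq:N}.
\end{proof}

For $X\in\F$ let $c_\pm$ be the limits of $U$, and put
\begin{equation*}
G=g_c(y),\qquad\bar U=U-G,\qquad\En(X)=\int_\R(\bar U^2y_\xi+h)\,d\xi.
\end{equation*}
The difference $g_c(y)-g_c$ vanishes for $\abs{\xi}\ge1+\norm{\zeta}_{L^\infty}$. Hence $\bar U\in H^1$, and $X\mapsto\bar U$ is a $C^1$ map from $E$ to $L^2\cap L^\infty$. On $\F$ the integrand of $\En$ equals $\bar U^2(1+\zeta_\xi)+U_\xi^2+\bar r^2-\zeta_\xi h$, which is a $C^1$ map from $E$ to $L^1$. So $\En$ is continuous on $\F$, and along solutions it may be differentiated under the integral sign.

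\begin{theorem}\label{th:global}
Solutions of \eqref{eq:ode} with $X(0)\in\F$ exist for all $t\in\R$. They define a group of maps $S_t\colon\F\to\F$, and $(t,X)\mapsto S_tX$ is continuous.
\end{theorem}

\begin{proof}
Only global existence remains to be shown. By \eqref{eq:F} we have $2\abs{\bar UU_\xi}\le\bar U^2y_\xi+h$ and $2\abs{k\bar r}\le k^2y_\xi+h$. Since $\norm{G_\xi}_{L^1}=\abs{c_-}+\abs{c_+}$, the first inequality gives
\begin{equation*}
\bar U(\xi)^2=2\int_{-\infty}^\xi\bar U(U_\xi-G_\xi)\,d\sigma\le\En+2(\abs{c_-}+\abs{c_+})\norm{\bar U}_{L^\infty}.
\end{equation*}
By the second, the right-hand side of \eqref{eq:parts} lies between $0$ and $\norm{U}_{L^\infty}^2+k^2+\En$. Therefore
\begin{equation}\label{eq:sup}
\norm{U}_{L^\infty}^2+\norm{A_\pm}_{L^\infty}+\norm{\Pi}_{L^\infty}\le C(1+\En),
\end{equation}
where $C$ depends only on $c$ and $k$. Next, $\bar U_ty_\xi=-\Pi_\xi-UG_\xi$, so that
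\begin{align*}
(\bar U^2y_\xi+h)_t&=-2\bar U(\Pi_\xi+UG_\xi)+(\bar U^2+2U^2+k^2-2\Pi)U_\xi\\
&=\big(\tfrac13(\bar U^3+G^3+2U^3)+k^2U-2\Pi\bar U\big)_\xi-(U^2+2\Pi)G_\xi.
\end{align*}
Integration yields
\begin{equation*}
\frac{d\En}{dt}=c_+^3-c_-^3+k^2(c_+-c_-)-\int_\R(U^2+2\Pi)G_\xi\,d\xi,
\end{equation*}
and so $\abs{d\En/dt}\le C(1+\En)$ by \eqref{eq:sup}. On a bounded time interval $\En$ is thus bounded, and $U$, $A_\pm$, $\zeta$ are bounded in $L^\infty$. With these bounds, \eqref{eq:K} and \eqref{eq:ode} give $\norm{X_t}_E\le C'\norm{X}_E$ on that interval. By Gronwall's inequality $X$ stays bounded.
\end{proof}

\section{Between Eulerian and Lagrangian variables}

\subsection{The two changes of variables}
We write $y_\#\lambda$ for the push-forward of a measure $\lambda$ by $y$. Both changes of variables rest on the following elementary fact.

\begin{lemma}\label{lem:push}
Let $y\colon\R\to\R$ be nondecreasing, Lipschitz, and onto.
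\begin{enumerate}
\item[(i)] We have $y_\#(y_\xi\,d\xi)=dx$. If $w\in W^{1,1}_{\rm loc}$, then $w(y)\in W^{1,1}_{\rm loc}$ and $(w(y))_\xi=w_x(y)y_\xi$.
\item[(ii)] For $m\in L^1_{\rm loc}$ there is a measurable $\theta$, unique up to null sets, with $m=\theta(y)y_\xi$ almost everywhere on $\{y_\xi>0\}$. The measure $y_\#(m\,d\xi)$ has absolutely continuous part $\theta\,dx$ and singular part $y_\#(1_{\{y_\xi=0\}}m\,d\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two measures in (i) agree on intervals. Hence $\int_a^b\theta(y)y_\xi\,d\xi=\int_{y(a)}^{y(b)}\theta\,dx$ whenever $\theta$ is nonnegative or locally integrable. This gives the chain rule and the uniqueness in (ii).

Let $\Omega$ be the Borel set where $y$ has a positive derivative. Put $s(x)=\min y^{-1}(\{x\})$, an increasing function, and $\Omega'=s^{-1}(\Omega)$. A point of $\Omega$ is the only point of its level set, so $y^{-1}(\Omega')=\Omega$. By (i), $\R\setminus\Omega'$ is a null set. Let $\theta=(m/y_\xi)\circ s$ on $\Omega'$. Then $1_\Omega m\,d\xi=\theta(y)y_\xi\,d\xi$ is pushed to $\theta\,dx$, and the rest of $m\,d\xi$ is pushed to a measure carried by $\R\setminus\Omega'$.
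\end{proof}

\begin{theorem}\label{th:M}
For each $X\in\F$ there is exactly one $M(X)=(u,\rho,\mu)\in\D$ with
\begin{equation}\label{eq:M}
U=u(y),\qquad\bar r=\bar\rho(y)y_\xi,\qquad\rho=\bar\rho+k,\qquad\mu=y_\#(h\,d\xi).
\end{equation}
It satisfies $\En(M(X))=\En(X)$ and $\Pi=P(y)$. If $y_\xi>0$ almost everywhere, then $\mu$ is absolutely continuous.
\end{theorem}

\begin{proof}
By \eqref{eq:F}, $U_\xi$ and $\bar r$ vanish almost everywhere on $\{y_\xi=0\}$. Lemma~\ref{lem:push} gives unique $w,\bar\rho\in L^1_{\rm loc}$ with $U_\xi=w(y)y_\xi$ and $\bar r=\bar\rho(y)y_\xi$, and then $U=u(y)$ for a primitive $u$ of $w$. On $\{y_\xi>0\}$ we have $h=(u_x^2+\bar\rho^2)(y)y_\xi$. So the finite measure $\mu$ has absolutely continuous part $(u_x^2+\bar\rho^2)\,dx$, and it has no singular part if $y_\xi>0$ almost everywhere. Since $\int(u-g)^2dx=\int\bar U^2y_\xi\,d\xi$, the triple is in $\D$ and has energy $\En(X)$. The mean of the two identities \eqref{eq:parts} is $\Pi=P(y)$.
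\end{proof}

Conversely, let $Z=(u,\rho,\mu)\in\D$. Define $y(\xi)$ as the unique $x$ with
\begin{equation}\label{eq:y}
x+\mu((-\infty,x))\le\xi\le x+\mu((-\infty,x]),
\end{equation}
or equivalently as $\sup\{x\mid x+\mu((-\infty,x))<\xi\}$. Put
\begin{equation*}
L(Z)=(\zeta,U,h,\bar r,k)=\big(y-\id,\ u(y),\ 1-y_\xi,\ \bar\rho(y)y_\xi,\ k\big).
\end{equation*}

\begin{theorem}\label{th:L}
We have $L(Z)\in\F$ and $M(L(Z))=Z$. Moreover,
\begin{equation}\label{eq:norms}
\int_\R(h^2+U_\xi^2+\bar r^2)\,d\xi=\mu(\R),\qquad\int_\R\bar U^2\,d\xi=\int_\R\bar u^2\,(dx+d\mu).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:y}, both $y$ and $H=\id-y$ are nondecreasing, hence Lipschitz, and $H$ has limits $0$ and $\mu(\R)$. The interval $y^{-1}([a,b])$ has length $b-a+\mu([a,b])$, so $y_\#(d\xi)=dx+\mu$. As $\bar U=\bar u(y)$, this gives the second identity in \eqref{eq:norms}. Subtracting $y_\#(y_\xi\,d\xi)=dx$, we get $y_\#(h\,d\xi)=\mu$.

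By Lemma~\ref{lem:push}, $U_\xi=u_x(y)y_\xi$, and $h=(u_x^2+\bar\rho^2)(y)y_\xi$ on $\{y_\xi>0\}$. Thus $y_\xi h=U_\xi^2+\bar r^2$ almost everywhere. Since $y_\xi+h=1$, this means $h^2+U_\xi^2+\bar r^2=h$, and the first identity follows. By \eqref{eq:norms}, $L(Z)\in E$, and we have checked \eqref{eq:F} and \eqref{eq:M}.
\end{proof}

The Eulerian evolution does not depend on the labels. This is the relabeling invariance of \cite{HR}, of which we need only the following form.

\begin{lemma}\label{lem:label}
On $\F$ we have $M\circ S_t=M\circ S_t\circ L\circ M$.
\end{lemma}

\begin{proof}
Let $X\in\F$, $Z=M(X)$, and $\psi(\xi)=y(\xi)+\int_{-\infty}^\xi h\,d\sigma$. By \eqref{eq:F}, $\psi$ is an increasing bi-Lipschitz map with $\psi-\id\in V$. Let $R\colon E\to E$ be the continuous affine map that sends an arbitrary element $X'$, written as $(y',U',h',\bar r',k')$, to
\begin{equation*}
\big(y'(\psi),\ U'(\psi),\ h'(\psi)\psi_\xi,\ \bar r'(\psi)\psi_\xi,\ k'\big).
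\end{equation*}
It preserves $\F$, and $M\circ R=M$ by \eqref{eq:M}. A substitution in \eqref{eq:A} gives $A_\pm(RX')=A_\pm(X')\circ\psi$. So $R$ takes solutions of \eqref{eq:ode} to solutions, and $S_t\circ R=R\circ S_t$ by uniqueness.

It remains to show that $X=R\tilde X$ for $\tilde X=L(Z)$. With $x=y(\xi)$ we have
\begin{equation*}
y^{-1}((-\infty,x))\subset(-\infty,\xi)\subset y^{-1}((-\infty,x]).
\end{equation*}
Integrating $h$ over these sets shows that \eqref{eq:y} holds with $\psi(\xi)$ in the middle. Thus $y=\tilde y(\psi)$. It follows that $h=\psi_\xi-y_\xi=\tilde h(\psi)\psi_\xi$, and \eqref{eq:M} gives the remaining components.
\end{proof}

\subsection{A criterion for convergence}
As in \cite{GHR}, we equip $\D$ with
\begin{equation*}
d_\D(Z,Z')=\norm{L(Z)-L(Z')}_E.
\end{equation*}
This is a metric because $M\circ L=\id$.

\begin{theorem}\label{th:conv}
For $Z_n,Z\in\D$ the following are equivalent.
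\begin{enumerate}
\item[(i)] $d_\D(Z_n,Z)\to0$.
\item[(ii)] $Z_n=M(X_n)$ and $Z=M(X)$ for some $X_n,X\in\F$ with $X_n\to X$ in $E$.
\item[(iii)] $(u_n,\rho_n,\mu_n)\to(u,\rho,\mu)$ in the sense of distributions, $c_n\to c$, $k_n\to k$, and $\En(Z_n)\to\En(Z)$.
\end{enumerate}
If they hold, then $u_n\to u$ in $L^\infty$.
\end{theorem}

\begin{proof}
For (i)$\Rightarrow$(ii) take $X_n=L(Z_n)$ and $X=L(Z)$. For (ii)$\Rightarrow$(iii), note that the integrals of a test function $\phi$ against $u$, $\bar\rho$, $\mu$ are the integrals of $\phi(y)$ against $Uy_\xi$, $\bar r$, $h$. These depend continuously on $X\in\F$, and so do $c$, $k$, and $\En$.

Assume (iii). Then $\bar u_n$ is bounded in $H^1$, $\bar\rho_n$ is bounded in $L^2$, and both converge weakly. The two terms of $\En$ are lower semicontinuous and their sum converges, so
\begin{equation*}
\norm{\bar u_n}_{L^2}\to\norm{\bar u}_{L^2},\qquad\mu_n(\R)\to\mu(\R).
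\end{equation*}
By the first limit, $\bar u_n\to\bar u$ in $L^2$. Together with the $H^1$ bound, this shows that $\bar u_n$ and $u_n$ converge uniformly. By the second, $\mu_n$ converges to $\mu$ on bounded continuous functions, and on half-lines whose endpoint is not an atom of $\mu$.

Let $X_n=L(Z_n)$ and $X=L(Z)$. If $x<y(\xi)<x'$, then
\begin{equation*}
x+\mu((-\infty,x])<\xi<x'+\mu((-\infty,x')).
\end{equation*}
If $x$ and $x'$ are not atoms, the same holds for $\mu_n$ with $n$ large, and then $x<y_n(\xi)<x'$. So $y_n\to y$ pointwise. The functions $\id-y_n$ are nondecreasing, their limit is continuous, and their values at $\pm\infty$ converge to those of the limit. Hence $y_n\to y$ uniformly. Since $u$ and $\bar u$ are uniformly continuous, $U_n\to U$ and $\bar U_n\to\bar U$ uniformly as well.

It follows that the integrals of $h_n$ and $U_{n,\xi}$ over any interval $[a,b]$ converge to those of $h$ and $U_\xi$. The same is true of $\int_a^b\bar r_n\,d\xi=\int_{y_n(a)}^{y_n(b)}\bar\rho_n\,dx$. By \eqref{eq:norms}, the $L^2$ norm of the vector $(h_n,U_{n,\xi},\bar r_n,\bar U_n)$ tends to that of $(h,U_\xi,\bar r,\bar U)$. So this vector converges weakly in $L^2$ with convergent norms, and therefore strongly. Finally, $\zeta_{n,\xi}=-h_n$ and
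\begin{equation*}
U_n-g_{c_n}=\bar U_n+\big(g_{c_n}(y_n)-g_{c_n}\big),
\end{equation*}
where the last term converges uniformly and has support in a fixed interval. Thus $X_n\to X$ in $E$.
\end{proof}

\begin{remark}
By (ii)$\Rightarrow$(i), the normalization of labels $L\circ M$, called $\Gamma$ in \cite{GHR}, is continuous on all of $\F$. The restriction to uniformly bi-Lipschitz labels, which \cite[Remark 4.7]{GHR} states without proof to be necessary, can thus be dropped.
\end{remark}

\section{The continuous semigroup}

Put $T_t=M\circ S_t\circ L$. On the invariant set $\{c_-=0\}$, which is the case considered in \cite{GHR}, this is the map defined there. Indeed, $L$ and $M$ are the same, and \eqref{eq:parts} shows that $\Pi$ and $Q$ are the functions called $P$ and $Q$ there, where the contributions of $G^2$ and $\frac12k^2$ to the integral are written separately. That paper also uses $\bar r+ky_\xi$ and $\bar U$ as coordinates in place of $\bar r$ and $U-g$. These substitutions are homeomorphisms and do not affect the topology.

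\begin{definition}\label{def:weak}
A pair $(u,\rho)\in L^\infty_{\rm loc}([0,\infty),H_\infty\times L^2_{\rm const})$ is a global weak solution with data $(u_0,\rho_0)$ if, with $P$ the bounded solution of \eqref{eq:sysb} for almost every $t$,
\begin{align*}
\int_0^\infty\!\!\int_\R\big(-u\phi_t+(uu_x+P_x)\phi\big)\,dx\,dt&=\int_\R u_0\,\phi(0,x)\,dx,\\
-\int_0^\infty\!\!\int_\R\rho\,(\phi_t+u\phi_x)\,dx\,dt&=\int_\R\rho_0\,\phi(0,x)\,dx
\end{align*}
for all $\phi\in C_c^\infty(\R^2)$. It is conservative if $\nu=(u^2+u_x^2+\rho^2)\,dx$ satisfies
\begin{equation}\label{eq:cons}
\nu_t+(u\nu)_x=(u^3-2Pu)_x
\end{equation}
in the sense of distributions for $t>0$.
\end{definition}

\begin{theorem}\label{th:main}
The maps $T_t\colon\D\to\D$ satisfy $T_0=\id$ and $T_{t+s}=T_t\circ T_s$ for all $s,t\in\R$, and $(t,Z)\mapsto T_tZ$ is continuous for $d_\D$. Let $(u,\rho,\mu)(t)=T_t(u_0,\rho_0,\mu_0)$ with $(u_0,\rho_0,\mu_0)\in\D$. Then $(u,\rho)$ is a global conservative weak solution with data $(u_0,\rho_0)$, and the measure
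\begin{equation*}
\nu=(u^2+\rho^2-\bar\rho^2)\,dx+\mu
\end{equation*}
satisfies \eqref{eq:cons}. For almost every $t$ we have $\mu=(u_x^2+\bar\rho^2)\,dx$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:L} gives $T_0=\id$, and Lemma~\ref{lem:label} gives
\begin{equation*}
T_tT_s=(MS_tLM)S_sL=MS_tS_sL=T_{t+s}.
\end{equation*}
If $t_n\to t$ and $d_\D(Z_n,Z)\to0$, then $S_{t_n}L(Z_n)\to S_tL(Z)$ by Theorem~\ref{th:global}. Hence $T_{t_n}Z_n\to T_tZ$ by the implication (ii)$\Rightarrow$(i) of Theorem~\ref{th:conv}. By (iii), the map $t\mapsto(u,\rho)$ is locally bounded and weakly continuous in $H_\infty\times L^2_{\rm const}$.

By Lemma~\ref{lem:inv} and Theorem~\ref{th:M}, $\mu$ is absolutely continuous for almost every $t$. At such times the pressure \eqref{eq:P} solves \eqref{eq:sysb}, and $\nu=(u^2+u_x^2+\rho^2)\,dx$.

Let $X(t)=S_tL(u_0,\rho_0,\mu_0)$. For $m\in C^1(\R,L^2_{\rm loc})$, $\lambda=y_\#(m\,d\xi)$, and $\phi\in C_c^\infty(\R^2)$, the equation $y_t=u(t,y)$ gives
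\begin{equation}\label{eq:transport}
\frac{d}{dt}\int_\R\phi\,d\lambda=\int_\R(\phi_t+u\phi_x)\,d\lambda+\int_\R\phi(t,y)\,m_t\,d\xi.
\end{equation}
We make three choices of $m$, and compute $m_t$ from \eqref{eq:ode} and \eqref{eq:der}:
\begin{equation*}
\begin{array}{lll}
m=Uy_\xi,&\lambda=u\,dx,&m_t=(\tfrac12U^2-\Pi)_\xi,\\[2pt]
m=\bar r+ky_\xi,&\lambda=\rho\,dx,&m_t=0,\\[2pt]
m=(U^2+k^2)y_\xi+2k\bar r+h,\quad&\lambda=\nu,&m_t=(U^3-2\Pi U)_\xi.
\end{array}
\end{equation*}
Since $\Pi=P(y)$, we have $m_t=(w(y))_\xi$ with $w=\frac12u^2-P$, $w=0$, and $w=u^3-2Pu$, respectively. By Lemma~\ref{lem:push}, the last integral in \eqref{eq:transport} equals $\int\phi\,w_x\,dx$. Integrating \eqref{eq:transport} in time, and using $\int u^2\phi_x\,dx=-2\int uu_x\phi\,dx$ in the first case, we obtain the two identities of Definition~\ref{def:weak} and \eqref{eq:cons}.
\end{proof}

\section{Regularity, uniqueness, and vanishing density}

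Let $p\ge1$ be an integer. Following \cite{GHR}, we call $(u,\rho,\mu)\in\D$ \emph{$p$-regular} on an open interval $I$ if $u\in W^{p,\infty}(I)$, $\rho\in W^{p-1,\infty}(I)$, and $\mu$ has no singular part in $I$.

\begin{theorem}\label{th:reg}
Let $Z_0\in\D$ be $p$-regular on a bounded open interval $I$, with $\rho_0^2\ge d>0$ on $I$. Let $X(t)=S_tL(Z_0)$ and $J=\{\xi\mid y(0,\xi)\in I\}$. Then, for every $t$, the set $y(t,J)$ is an open interval on which $T_tZ_0$ is $p$-regular.
\end{theorem}

\begin{proof}
On $J$, the map $y(0,\cdot)$ is the inverse of $x\mapsto x+\mu_0((-\infty,x))$, whose derivative $1+u_{0,x}^2+\bar\rho_0^2$ lies in $W^{p-1,\infty}(I)$. Hence $N(0)\in W^{p-1,\infty}(J)$, and $y_\xi(0,\cdot)$ has a positive lower bound on $J$. The function $r=\bar r+ky_\xi=\rho(y)y_\xi$ does not depend on time, so it is bounded away from zero on $J$. As in \cite{GHR}, the inequality $r^2\le2y_\xi(h+k^2y_\xi)$ then gives a positive lower bound for $y_\xi(t,\cdot)$ on $J$, for each $t$.

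Let $\mathcal C_j=C^\infty(\R,W^{j,\infty}(J))$. By Lemma~\ref{lem:field}, $y,U,A_\pm\in\mathcal C_0$. Suppose that they lie in $\mathcal C_j$ for some $j\le p-1$. Then $\Phi_t=B\Phi$ can be solved in the Banach algebra of matrices over $W^{j,\infty}(J)$, so $\Phi\in\mathcal C_j$. By \eqref{eq:N}, $N\in\mathcal C_j$, and by \eqref{eq:K}, $\partial_\xi A_\pm\in\mathcal C_j$. Thus $y,U,A_\pm\in\mathcal C_{j+1}$. By induction, $y,U\in\mathcal C_p$ and $N\in\mathcal C_{p-1}$.

It follows that $y(t,\cdot)$ maps $J$ onto an open interval, with an inverse in $W^{p,\infty}$. There
\begin{equation}\label{eq:back}
u=U\circ y^{-1},\qquad\rho=(r/y_\xi)\circ y^{-1},
\end{equation}
and $\mu$ has no singular part by Lemma~\ref{lem:push}.
\end{proof}

By a \emph{classical solution} we mean a smooth pair $(u,\rho)$ on $[0,\infty)\times\R$ that is bounded in $H_\infty\times L^2_{\rm const}$ on bounded time intervals and satisfies \eqref{eq:sysa}, with $P$ the bounded solution of \eqref{eq:sysb}.

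\begin{corollary}\label{cor:smooth}
Let $Z_0\in\D$, with $u_0$ and $\rho_0$ smooth, $\rho_0$ nowhere zero, and $\mu_0$ absolutely continuous. Then $T_tZ_0$ gives the unique classical solution with data $(u_0,\rho_0)$.
\end{corollary}

\begin{proof}
The preceding proof applies for all $p$ and $I$. So $y$, $U$, $r$ are smooth in $(t,\xi)$ and $y_\xi>0$. By \eqref{eq:back}, $(u,\rho)$ is smooth, and by \eqref{eq:transport} it is a classical solution.

Now take any classical solution with these data, and work on a bounded time interval. There $u$ and $P$ are bounded. Let $y$ be the characteristics that start from the map \eqref{eq:y} of $Z_0$, so that $y-\id$ is bounded. The integral of $\rho$ between two characteristics is constant. Averaging over long intervals shows that $k$ is constant. By Section~\ref{sec:derive}, the variables \eqref{eq:vars} satisfy \eqref{eq:ode} pointwise, with $W=(P-u^2-\frac12k^2)(y)$ and $Q=P_x(y)$. They satisfy \eqref{eq:der} by \eqref{eq:sysb}. Hence $N_t=BN+NB^*$ with $B$ bounded, and $N$ is bounded.

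Since $\int h\,d\xi=\int(u_x^2+\bar\rho^2)\,dx$ and $U_\xi^2+\bar r^2=y_\xi h$, the functions $h$, $U_\xi$, $\bar r$ are bounded in $L^2$. So is $\zeta_\xi$, because $\zeta_{\xi t}=U_\xi$. Thus $X$ is bounded in $\hat E$, and $W\pm Q=A_\pm$ by \eqref{eq:parts}. By Lemma~\ref{lem:field}, the right-hand side of \eqref{eq:ode} is bounded in $E$. Integrating in time, we see that $X$ is a Lipschitz curve in $E$, and then that it is a $C^1$ solution in $E$. Hence $X(t)=S_tL(Z_0)$.
\end{proof}

If $\rho_0=0$, then $k=0$ and $\bar r=0$ at all times, and \eqref{eq:ode} becomes the system that defines conservative solutions of the CH equation in \cite{GHRa}. The conservative solution with data $u_0\in H_\infty$ is thus the first component of $T_t(u_0,0,u_{0,x}^2\,dx)$.

\begin{theorem}\label{th:limit}
Let $u_0^n$ and $\rho_0^n$ be smooth, with $\rho_0^n$ nowhere zero. Suppose that $u_0^n\to u_0$ in $H_\infty$ and $\rho_0^n\to0$ in $L^2_{\rm const}$. Let $(u^n,\rho^n)$ be the classical solution of the 2CH system with data $(u_0^n,\rho_0^n)$, and let $u$ be the conservative solution of the CH equation with data $u_0$. Then $u^n(t)\to u(t)$ in $L^\infty(\R)$, uniformly for $t$ in bounded intervals.
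\end{theorem}

\begin{proof}
Let $Z_0^n=(u_0^n,\rho_0^n,((u^n_{0,x})^2+(\bar\rho_0^n)^2)\,dx)$ and $Z_0=(u_0,0,u_{0,x}^2\,dx)$. The densities of the measures converge in $L^1$, so condition (iii) of Theorem~\ref{th:conv} holds and $d_\D(Z_0^n,Z_0)\to0$. By Corollary~\ref{cor:smooth}, $u^n(t)$ is the first component of $T_tZ_0^n$. By Theorems~\ref{th:main} and~\ref{th:conv}, the first component of $T_tZ$ is a continuous function of $(t,Z)$ with values in $L^\infty$. The claim follows by compactness of the time interval.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
A. Bressan and A. Constantin.
\newblock Global conservative solutions of the Camassa--Holm equation.
\newblock {\em Arch. Ration. Mech. Anal.}, 183:215--239, 2007.

\bibitem{Con}
A. Constantin.
\newblock Existence of permanent and breaking waves for a shallow water equation: a geometric approach.
\newblock {\em Ann. Inst. Fourier}, 50:321--362, 2000.

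\bibitem{CI}
A. Constantin and R. I. Ivanov.
\newblock On an integrable two-component Camassa--Holm shallow water system.
\newblock {\em Phys. Lett. A}, 372:7129--7132, 2008.

\bibitem{EK}
J. Eckhardt and A. Kostenko.
\newblock The conservative Camassa--Holm flow with step-like irregular initial data.
\newblock arXiv:2310.06658.

\bibitem{GGH}
M. Grasmair, K. Grunert, and H. Holden.
\newblock On the equivalence of Eulerian and Lagrangian variables for the two-component Camassa--Holm system.
\newblock arXiv:1704.05289.

\bibitem{GHRa}
K. Grunert, H. Holden, and X. Raynaud.
\newblock Global conservative solutions of the Camassa--Holm equation for initial data with nonvanishing asymptotics.
\newblock {\em Discrete Contin. Dyn. Syst.}, 32:4209--4227, 2012. arXiv:1106.4125.

\bibitem{GHR}
K. Grunert, H. Holden, and X. Raynaud.
\newblock Global solutions for the two-component Camassa--Holm system.
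\newblock {\em Comm. Partial Differential Equations}, 37:2245--2271, 2012. arXiv:1111.3188.

\bibitem{GHRb}
K. Grunert, H. Holden, and X. Raynaud.
\newblock Lipschitz metric for the two-component Camassa--Holm system.
\newblock arXiv:1306.6822.

\bibitem{HR}
H. Holden and X. Raynaud.
\newblock Global conservative solutions of the Camassa--Holm equation---a Lagrangian point of view.
\newblock {\em Comm. Partial Differential Equations}, 32:1511--1549, 2007.

\bibitem{Lee}
J. M. Lee.
\newblock Global Lagrangian solutions of the Camassa--Holm equation.
\newblock arXiv:1710.05484.

\bibitem{Len1}
J. Lenells.
\newblock Weak geodesic flow and global solutions of the Hunter--Saxton equation.
\newblock {\em Discrete Contin. Dyn. Syst.}, 18:643--656, 2007.

\bibitem{Len2}
J. Lenells.
\newblock Spheres, K\"ahler geometry, and the Hunter--Saxton system.
\newblock arXiv:1108.2727.

\bibitem{OR}
P. J. Olver and P. Rosenau.
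\newblock Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support.
\newblock {\em Phys. Rev. E}, 53:1900--1906, 1996.

\bibitem{WHC}
Y. Wang, J. Huang, and L. Chen.
\newblock Global conservative solutions of the two-component Camassa--Holm shallow water system.
\newblock {\em Int. J. Nonlinear Sci.}, 9:379--384, 2009.

\end{thebibliography}

\end{document}
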